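\documentclass[preprint]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}

\def\A{\mathcal A}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\L{\mathcal L}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Tr{\operatorname{Tr}}
\def\tr{\operatorname{tr}}
\def\Var{\operatorname{Var}}
\def\Cov{\operatorname{Cov}}
\def\U{{\sf U}}
\def\UC{{\mathbb U}}
\def\uN{\mathfrak{u}(N)}

\begin{document}

\begin{frontmatter}

\title{A short proof of the central limit theorem for the heat kernel measure on the unitary group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of T.~L\'evy and M.~Ma\"{\i}da according to which the traces of finitely many functions of a Brownian motion on $\U(N)$, taken at a fixed time, have jointly Gaussian fluctuations as $N$ tends to infinity, with a covariance expressed through three free multiplicative Brownian motions. The proof rests on a single covariance identity for the heat kernel. It involves no stochastic calculus, no perturbation theory of eigenvectors and no expansion of moments or cumulants, and it applies to all test functions of class $C^1$. Finally, we observe that the same argument yields a bound in total variation.
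\end{abstract}

\end{frontmatter}

\section{Introduction}

In \cite{LM}, T.~L\'evy and M.~Ma\"{\i}da determined the fluctuations of the spectrum of a large unitary Brownian motion. Their theorem is the following. Let $U_N$ be the suitably scaled Brownian motion on $\U(N)$, fix a time $T$, and let $f$ be a real function on the unit circle whose derivative is Lipschitz continuous. Then the variable $Z=\Tr f(U_N(T))-\E[\Tr f(U_N(T))]$ converges in distribution to a centered Gaussian variable with variance
\[
\int_0^T\tau\big(f'(u_sv_{T-s})f'(u_sw_{T-s})\big)\,ds,
\]
where $u,v,w$ are free copies of the free multiplicative Brownian motion. The convergence holds jointly for finitely many functions.

In this paper, we prove this theorem by computing one covariance. The derivative of the characteristic function of $Z$ at $\xi$ is $i$ times the covariance of $Z$ and $e^{i\xi Z}$. Under the heat kernel measure, the covariance of two functions is an average of scalar products of their gradients (Lemma \ref{cov}), and the gradient of $e^{i\xi Z}$ is a multiple of that of $Z$. Hence the characteristic function satisfies the differential equation of a Gaussian, up to an error controlled by the standard deviation of one normalized trace. The same lemma shows that this error is $O(N^{-1})$. It also bounds the variance of $Z$ by $T\|f'\|_\infty^2$, so that it is enough to treat trigonometric polynomials, for which all derivatives are given by the Leibniz rule. As a by-product, the theorem holds for every $f$ of class $C^1$.

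The only result on large random matrices that we quote is the convergence of expected normalized traces due to P.~Biane and D.~Voiculescu (Theorem \ref{first order}), which is also an input of \cite{LM}. It plays no part in the proof that the fluctuations are Gaussian, and serves only to identify the limit of the variance.\\

We know of three earlier approaches to these fluctuations. The proof in \cite{LM} follows the method of T.~Cabanal-Duvillard \cite{CD}. It writes $Z$ as the final value of a martingale, computes the bracket by It\^o's formula on the group, and concludes by applying It\^o's formula to an exponential of the martingale. To control the bracket, it differentiates the matrix-valued map $U\mapsto f'(U)$ almost everywhere, by means of divided differences and perturbation of eigenvectors. G.~C\'ebron and T.~Kemp \cite{CK} transfer the Laplacian to an algebra of trace polynomials and establish the convergence of all mixed moments. A.~Dahlqvist \cite{Dahl} estimates the cumulants of all orders through a differential system indexed by partitioned words. These two works treat more general models and observables, but only polynomial ones. None of these constructions is needed below.

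The tools that we use instead are known, and our contribution is to show that they suffice. The scheme, in which a covariance identity is combined with the chain rule and a Poincar\'e inequality, is the one by which S.~Chatterjee \cite{Chat} applied Stein's method to functions of independent variables. He remarked there that unitary matrices seemed harder to reach, because it is complicated to express them in this form; we work directly on the group and need no such expression. For Gaussian matrices, M.~Diaz, A.~Jaramillo and J.~C.~Pardo \cite{DJP} combined a scheme of this kind with free probability. The use of a differential equation for the characteristic function goes back to A.~Tikhomirov \cite{Tikh}; for random matrices, see A.~Lytova and L.~Pastur \cite{LP}. The extension from a dense class of functions by a variance bound is standard.

Lemma \ref{cov} itself is an instance of the classical semigroup interpolation \cite{BGL}. For traces, it is implicit in \cite[Section 5]{LM} and was stated by F.~Parraud \cite{Par}; what matters here is to apply it to a non-linear function of a trace. The commutation of the heat semigroup with derivatives, the coupling of three Brownian motions, the gradient of a trace and the inequality \eqref{poincare} all appear in \cite{LM}. We prove what we need of them.\\

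The text is arranged in the following way. Section \ref{sec ubm} fixes the notation and states the theorem (Theorem \ref{main}). In Section \ref{sec structure}, we deduce it from an integration by parts formula and a variance estimate, which are proved in Sections \ref{sec ibp} and \ref{sec var} respectively. Section \ref{sec tv} is a complement on the speed of convergence.

\section{The Brownian motion on the unitary group}\label{sec ubm}

\subsection{The heat semigroup}

We write $\Tr$ for the usual trace of $N\times N$ matrices and $\tr=\frac1N\Tr$. The space $\uN$ of anti-Hermitian matrices carries the scalar product $\langle X,Y\rangle=N\Tr(X^*Y)$, whose norm satisfies $\|X\|=N\tr(X^*X)^{1/2}$. Let $(X_k)$ be an orthonormal basis of $\uN$. For a smooth function $F:\U(N)\to\R$ and $X\in\uN$, set
\[
(\L_XF)(U)=\frac{d}{dr}\Big|_{r=0}F(Ue^{rX}),\qquad
\nabla F=\sum_k(\L_{X_k}F)X_k,\qquad
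\Delta=\sum_k\L_{X_k}^2 .
\]
The unitary Brownian motion $(U_N(t))_{t\geq0}$ is the Markov process started at $I_N$ with generator $\frac12\Delta$. Its semigroup is $P_tF(U)=\E[F(UU_N(t))]$. For smooth $F$, the function $(t,U)\mapsto P_tF(U)$ is smooth on $[0,\infty)\times\U(N)$ and solves the heat equation
\begin{equation}\label{heat}
\partial_tP_tF=\tfrac12\Delta P_tF=\tfrac12P_t\Delta F .
\end{equation}
The scalar product is invariant under conjugation by unitary matrices. Therefore so are $\Delta$ and the distribution of $U_N(t)$.

Throughout, $V_N$ and $W_N$ denote two copies of $U_N$ such that $U_N,V_N,W_N$ are independent.

\subsection{The free multiplicative Brownian motion}

Let $u,v,w$ be three mutually free copies of the free multiplicative Brownian motion of \cite{Biane}, in a $C^*$-probability space $(\A,\tau)$. Only one time of each process occurs in any of our formulas. It is thus enough to recall that $u_t$, $v_t$ and $w_t$ are unitaries whose common distribution is the probability measure on $\UC=\{z\in\C:|z|=1\}$ with moments
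\[
\tau(u_t^k)=e^{-\frac{kt}2}\sum_{l=0}^{k-1}\frac{(-t)^l}{l!}\binom{k}{l+1}k^{l-1},\qquad k\geq1 .
\]
The next statement combines the convergence theorem of \cite{Biane} with the asymptotic freeness of independent unitarily invariant matrices \cite{Voi}.

\begin{theo}[Biane, Voiculescu]\label{first order}
For all $r,s,t\geq0$ and every non-commutative polynomial $q$ in three variables and their adjoints,
\[
\lim_{N\to\infty}\E\big[\tr q(U_N(r),V_N(s),W_N(t))\big]=\tau\big(q(u_r,v_s,w_t)\big).
\]
\end{theo}

\subsection{Statement of the theorem}

Functions on $\UC$ are differentiated with respect to the angle, that is, $f'(z)=\frac{d}{d\theta}\big|_{\theta=0}f(ze^{i\theta})$. They act on unitaries by functional calculus. We write $C^1(\UC)$ for the space of real functions with a continuous derivative, and $C^{1,1}(\UC)$ for those whose derivative is Lipschitz continuous. A \emph{trigonometric polynomial} is a real-valued finite linear combination of the functions $z^j$, $j\in\Z$.

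\begin{defi}[{\cite[Definition 2.4]{LM}}]
For $T\geq0$ and $f,g\in C^1(\UC)$, let
\[
\sigma_T(f,g)=\int_0^T\tau\big(f'(u_sv_{T-s})\,g'(u_sw_{T-s})\big)\,ds .
\]
\end{defi}

This bilinear form is real and symmetric, because $\tau$ is a trace on an algebra generated by free unitaries and because $v$ and $w$ can be exchanged. It satisfies
\begin{equation}\label{cont}
|\sigma_T(f,g)|\leq T\|f'\|_\infty\|g'\|_\infty .
\end{equation}
Its non-negativity will come out of the proof.

\begin{theo}\label{main}
For all $T\geq0$, all $n\geq1$ and all $f_1,\ldots,f_n\in C^1(\UC)$, the random vector
\[
N\big(\tr f_j(U_N(T))-\E[\tr f_j(U_N(T))]\big)_{1\leq j\leq n}
\]
converges in distribution, as $N\to\infty$, to the centered Gaussian vector with covariance matrix $(\sigma_T(f_j,f_k))_{1\leq j,k\leq n}$.
\end{theo}

Theorem 2.6 of \cite{LM} is this statement for $f_1,\ldots,f_n\in C^{1,1}(\UC)$.

\section{Structure of the proof}\label{sec structure}

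Fix $T\geq0$. For $s\in[0,T]$, consider the matrices
\[
A_N(s)=U_N(s)V_N(T-s),\qquad B_N(s)=U_N(s)W_N(T-s).
\]
By the semigroup property, each of them is distributed as $U_N(T)$. For $f\in C^1(\UC)$, set
\[
Z_N^f(s)=\Tr f(B_N(s))-\E[\Tr f(U_N(T))],\qquad
\Gamma_N^f(s)=\tr\big(f'(A_N(s))f'(B_N(s))\big).
\]
All the variables $Z_N^f(s)$ have the same distribution, and $Z_N^f:=Z_N^f(T)$ is the one which appears in the theorem. The variable $\Gamma_N^f(s)$ is real and bounded in absolute value by $\|f'\|_\infty^2$.

\begin{prop}\label{technical}
Let $f$ be a trigonometric polynomial.
\begin{enumerate}
\item For every smooth function $\psi:\R\to\C$,
\[
\E\big[Z_N^f\,\psi(Z_N^f)\big]=\int_0^T\E\big[\Gamma_N^f(s)\,\psi'(Z_N^f(s))\big]\,ds .
\]
\item There is a constant $C_f$, depending only on $f$, such that for all $N\geq 1$ and $s\in[0,T]$,
\[
\Var\big(\Gamma_N^f(s)\big)\leq 2TC_f^2N^{-2}.
\]
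\end{enumerate}
\end{prop}

We first derive the theorem from these two facts.

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to show that for every $f\in C^1(\UC)$,
\begin{equation}\label{goal}
\lim_{N\to\infty}\E\big[e^{iZ_N^f}\big]=e^{-\frac12\sigma_T(f,f)} .
\end{equation}
Indeed, for $f=\sum_j\xi_jf_j$, this is the convergence of the characteristic function of our vector at $(\xi_1,\ldots,\xi_n)$.

Assume first that $f$ is a trigonometric polynomial. The first assertion of the proposition with $\psi(x)=x$ gives
\begin{equation}\label{variance}
\gamma_N:=\E\big[(Z_N^f)^2\big]=\int_0^T\E[\Gamma_N^f(s)]\,ds\leq T\|f'\|_\infty^2 .
\end{equation}
Let $\varphi(\xi)=\E[e^{i\xi Z_N^f}]$, which also equals $\E[e^{i\xi Z_N^f(s)}]$ for every $s$. The same assertion with $\psi(x)=ie^{i\xi x}$ gives
\[
\varphi'(\xi)+\gamma_N\xi\varphi(\xi)
=-\xi\int_0^T\E\Big[\big(\Gamma_N^f(s)-\E[\Gamma_N^f(s)]\big)e^{i\xi Z_N^f(s)}\Big]\,ds .
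\]
By the second assertion, the right-hand side has modulus at most $|\xi|T\sqrt{2T}\,C_f/N$. Since $\varphi(0)=1$,
\begin{equation}\label{gauss}
\big|\varphi(1)-e^{-\frac{\gamma_N}2}\big|
=\Big|\int_0^1e^{-\frac{\gamma_N}2(1-\xi^2)}\big(\varphi'(\xi)+\gamma_N\xi\varphi(\xi)\big)\,d\xi\Big|
\leq\frac{T^{3/2}C_f}{N}.
\end{equation}
Now $\Gamma_N^f(s)$ is the normalized trace of a fixed polynomial in $U_N(s)$, $V_N(T-s)$, $W_N(T-s)$ and their adjoints. By Theorem \ref{first order} and dominated convergence in \eqref{variance}, $\gamma_N$ tends to $\sigma_T(f,f)$. This proves \eqref{goal} for trigonometric polynomials.

For a general $f\in C^1(\UC)$, let $p_m$ be the Fej\'er means of $f$. They are trigonometric polynomials, and $p_m\to f$ and $p_m'\to f'$ uniformly. Apply \eqref{variance} to $p_l-p_m$ and let $l$ tend to infinity with $N$ fixed. We obtain $\E[(Z_N^f-Z_N^{p_m})^2]\leq T\|f'-p_m'\|_\infty^2$, whence
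\[
\sup_{N\geq1}\Big|\E\big[e^{iZ_N^f}\big]-\E\big[e^{iZ_N^{p_m}}\big]\Big|\leq\sqrt T\,\|f'-p_m'\|_\infty .
\]
This bound tends to $0$ as $m\to\infty$, and $\sigma_T(p_m,p_m)\to\sigma_T(f,f)$ by \eqref{cont}. Thus \eqref{goal} passes from the $p_m$ to $f$. In particular, $\sigma_T(f,f)\geq0$.
\end{proof}

\section{The integration by parts formula}\label{sec ibp}

\begin{lem}\label{cov}
For all smooth functions $F,G:\U(N)\to\R$,
\[
\Cov\big(F(U_N(T)),G(U_N(T))\big)=\int_0^T\E\big[\big\langle\nabla F(A_N(s)),\nabla G(B_N(s))\big\rangle\big]\,ds .
\]
\end{lem}

\begin{proof}
By invariance under conjugation, $P_tF(U)=\E[F(U_N(t)U)]$. Replacing $U$ by $Ue^{rX}$ and differentiating, we find $\L_XP_tF=P_t\L_XF$.

Set $F_s=P_{T-s}F$, $G_s=P_{T-s}G$ and $h(s)=P_s(F_sG_s)(I_N)$. The covariance is $h(T)-h(0)$. By \eqref{heat}, the Leibniz rule and the commutation just proved,
\begin{align*}
h'(s)&=\tfrac12P_s\big(\Delta(F_sG_s)-F_s\Delta G_s-G_s\Delta F_s\big)(I_N)\\
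&=\sum_kP_s\big((\L_{X_k}F_s)(\L_{X_k}G_s)\big)(I_N)\\
&=\sum_k\E\big[(P_{T-s}\L_{X_k}F)(U_N(s))\,(P_{T-s}\L_{X_k}G)(U_N(s))\big].
\end{align*}
Since $U_N,V_N,W_N$ are independent, the $k$-th term of the last sum is equal to $\E[(\L_{X_k}F)(A_N(s))\,(\L_{X_k}G)(B_N(s))]$.
\end{proof}

\begin{proof}[Proof of the first assertion of Proposition \ref{technical}]
By linearity, we may take $\psi$ real. Let $F(U)=\Tr f(U)-\E[\Tr f(U_N(T))]$. For every $j\in\Z$, the Leibniz rule gives $\L_X\Tr(U^j)=j\Tr(U^jX)$, while the derivative of $z^j$ is $ijz^j$. Hence $\L_XF(U)=-i\Tr(f'(U)X)$, that is, $\nabla F(U)=\frac iNf'(U)$. Consequently,
\[
\big\langle\nabla F(A_N(s)),\nabla F(B_N(s))\big\rangle=\Gamma_N^f(s).
\]
It remains to apply Lemma \ref{cov} to $F$ and $G=\psi\circ F$, whose gradient is $\psi'(F)\nabla F$.
\end{proof}

\section{The variance estimate}\label{sec var}

Lemma \ref{cov} holds for any value of $T$. Taking $G=F$, we get, for all $t\geq0$,
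\begin{equation}\label{poincare}
\Var\big(F(U_N(t))\big)\leq t\sup_{U\in\U(N)}\|\nabla F(U)\|^2 .
\end{equation}
Recall also the Efron--Stein inequality \cite[Theorem 3.1]{BLM}: the variance of a square-integrable function of independent variables is at most the sum of its expected variances in each variable, the others being frozen.

\begin{proof}[Proof of the second assertion of Proposition \ref{technical}]
Write $f'(z)=\sum_jc_jz^j$. Then $\Gamma_N^f(s)$ is the value at $(U_N(s),V_N(T-s),W_N(T-s))$ of the real function
\[
H(U,V,W)=\tr\big(f'(UV)f'(UW)\big)=\sum_{j,k}c_jc_k\tr\big((UV)^j(UW)^k\big).
\]
In the word $(UV)^j(UW)^k$, each of the three matrices occurs at most $|j|+|k|$ times, inverses included. If we apply $\L_X$ to its normalized trace in one of the three variables, we therefore get at most $|j|+|k|$ terms, each of the form $\pm\tr(RX)$ with $R$ unitary. By the Cauchy--Schwarz inequality, $|\tr(RX)|\leq\tr(X^*X)^{1/2}=\|X\|/N$. So each of the three partial gradients of $H$ has norm at most $C_f/N$, where
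\[
C_f=\sum_{j,k}(|j|+|k|)\,|c_jc_k| .
\]
The Efron--Stein inequality and \eqref{poincare} now give
\[
\Var\big(\Gamma_N^f(s)\big)\leq\big(s+2(T-s)\big)C_f^2N^{-2}\leq2TC_f^2N^{-2}.\qedhere
\]
\end{proof}

Theorem \ref{main} is now completely proved.

\section{A bound in total variation}\label{sec tv}

Nothing above depends on this section. We show here that the $C^{1,1}$ regularity assumed in \cite{LM}, which is not needed for the convergence, provides a rate.

\begin{prop}
Let $f\in C^{1,1}(\UC)$, and assume that $\gamma_N=\Var(Z_N^f)$ is positive. Let $Y$ be a centered Gaussian variable with variance $\gamma_N$. Then, for every Borel set $S\subset\R$,
\[
\big|\mathbb P(Z_N^f\in S)-\mathbb P(Y\in S)\big|\leq\frac{2\pi T^{3/2}\|f'\|_\infty\|f''\|_{\infty}}{N\gamma_N}.
\]
\end{prop}

When $\sigma_T(f,f)>0$, the bound is $O(N^{-1})$, since $\liminf\gamma_N\geq\sigma_T(f,f)$ by Theorem \ref{main} and Fatou's lemma.

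\begin{proof}
It is enough to bound $|\E[h(Z_N^f)]-\E[h(Y)]|$ for smooth $h:\R\to[0,1]$. Passing to Fej\'er means increases neither $\|f'\|_\infty$ nor $\|f''\|_\infty$. As $N$ is fixed, we may therefore assume that $f$ is a trigonometric polynomial.

We start with a classical inequality for the norm $\|M\|_2=\tr(M^*M)^{1/2}$. If $A$ and $B$ are unitary, with orthonormal eigenbases $(x_j)$, $(y_k)$ and eigenvalues $(a_j)$, $(b_k)$, then $x_j^*(g(A)-g(B))y_k=(g(a_j)-g(b_k))\,x_j^*y_k$ for any function $g$. Comparing $g=f'$ with $g(z)=z$, and using that a shortest arc is at most $\frac\pi2$ times as long as its chord, we get
\[
\|f'(A)-f'(B)\|_2\leq\tfrac\pi2\|f''\|_\infty\|A-B\|_2 .
\]
Set $c=\frac\pi2\|f'\|_\infty\|f''\|_\infty$. Since $\|e^{rX}-I_N\|_2\leq|r|\,\|X\|/N$, the partial gradients of $H$ in $U$, $V$ and $W$ have norms at most $2c/N$, $c/N$ and $c/N$. As in Section \ref{sec var}, it follows that $\Var(\Gamma_N^f(s))\leq4Tc^2N^{-2}$.

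By Stein's lemma (\cite[Lemma 2.4]{CGS}, after rescaling), the equation $\gamma_N\psi'(x)-x\psi(x)=h(x)-\E[h(Y)]$ has a smooth solution with $\|\psi'\|_\infty\leq2/\gamma_N$. The first assertion of Proposition \ref{technical} and \eqref{variance} yield
\[
\E[h(Z_N^f)]-\E[h(Y)]=\int_0^T\E\Big[\big(\E[\Gamma_N^f(s)]-\Gamma_N^f(s)\big)\psi'(Z_N^f(s))\Big]\,ds ,
\]
and the right-hand side has modulus at most $4cT^{3/2}/(N\gamma_N)$.
\end{proof}

\end{document}
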